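\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\UUU}{\mathfrak{u}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aaa}{\mathcal{A}}
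\newcommand{\ccc}{\mathcal{C}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\www}{\mathcal{W}}

\title{Descent for map-graded Hochschild complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowen proved that the Hochschild complexes of map-graded categories form a sheaf for the topology of $\infty$-covers. We prove a derived version of this theorem together with its converse: a presheaf of complexes on the categories over $\uuu$ is quasi-isomorphic to a presheaf of Hochschild complexes with coefficients if and only if it is a homotopy invariant derived sheaf. We then determine, in every range of degrees, exactly which diagrams of grading categories compute the Hochschild cohomology of all $\uuu$-graded categories. The answer is a Vietoris--Begle condition on a map of classifying spaces. Both problems are also solved for prestacks, which satisfy strictly more descent. Finally, we extend Lowen's comparison theorem for Grothendieck constructions to arbitrary index categories. The ground ring is arbitrary.
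\end{abstract}

\maketitle

\section{Introduction}

The Hochschild complex of an algebra or a linear category controls its deformations, and one would like to compute it from simpler pieces. This is hampered by the fact that a general functor induces no map between Hochschild complexes. Fully faithful functors do induce maps. This underlies Keller's arrow category argument \cite{keller}, the Mayer--Vietoris sequence for ringed spaces \cite{LVhoch}, and the sheaves of Hochschild complexes of \cite{Lsheaf}.

In \cite{Lsupp}, Lowen organized such decompositions by means of the map-graded categories of \cite{Lmap}. Let $k \neq 0$ be a commutative ring and let $\AAA$ be a $k$-linear category graded over a small category $\uuu$. Pulling $\AAA$ back along functors $\varphi: \vvv \lra \uuu$ gives a presheaf of $B_\infty$-algebras
$$\CC_{-}(\AAA): \vvv \longmapsto \CC_{\vvv}(\AAA^{\varphi})$$
on $\Cat/\uuu$. There is a version $\CC_{-}(\AAA, M)$ with coefficients in a bimodule. A family of functors $(\vvv_i \lra \vvv)_i$ is an \emph{$n$-cover} if it is jointly surjective on the simplices of dimension at most $n$ of the nerves. According to \cite[Theorem 1.1]{Lsupp}, the presheaf $\CC_-(\AAA)$ is a sheaf for $\infty$-covers. For two subcategories this yields a Mayer--Vietoris sequence. For a general cover it is a left exactness statement about cochains. It does not say which other diagrams compute Hochschild cohomology, nor whether Hochschild complexes obey further glueing laws. The aim of this paper is to settle these questions.

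Call a presheaf of complexes $\fff$ on $\Cat/\uuu$ a \emph{derived sheaf} if for every $\infty$-cover the map to the \v{C}ech complex
\begin{equation}\label{eqcech}
\fff(\vvv) \lra \Tot\Big([r] \longmapsto \prod_{i_0, \dots, i_r} \fff(\vvv_{i_0} \times_{\vvv} \dots \times_{\vvv} \vvv_{i_r})\Big)
\end{equation}
is a quasi-isomorphism. Call $\fff$ \emph{homotopy invariant} if every projection $\vvv \times [1] \lra \vvv$ induces a quasi-isomorphism. Here $[n] = \{0 < \dots < n\}$. In \S\ref{parsheaf} we prove our main result.

\begin{theorem}\label{thmA}
For a presheaf $\fff$ of complexes of $k$-modules on $\Cat/\uuu$, the following are equivalent:
\begin{enumerate}
\item $\fff$ is a homotopy invariant derived sheaf.
\item There is a quasi-isomorphism of presheaves $\fff \lra \CC_-(\AAA, M)$ for a $\uuu$-graded category $\AAA$ and a complex of $\AAA$-bimodules $M$.
\item $\fff$ is quasi-isomorphic to a direct summand of $\CC_-(\BBB)$ for a $\uuu$-graded dg category $\BBB$.
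\end{enumerate}
In \textup{(2)}, one and the same $\AAA$ serves for all $\fff$.
\end{theorem}

The substantial implication is (1)$\Rightarrow$(2). In the other direction we show that the whole augmented \v{C}ech sequence of Hochschild complexes is exact, and likewise for hypercovers (Proposition \ref{propcech}). Exactness at the first two terms is the sheaf theorem of \cite{Lsupp}.

Next we replace covers by arbitrary diagrams. A map of complexes is an \emph{$m$-equivalence} if it is bijective on $H^j$ for $j \leq m$ and injective on $H^{m+1}$. A space or simplicial set $Y$ is \emph{$m$-acyclic} if $\tilde{H}_j(Y; k) = 0$ for $j \leq m$. Thus $(-1)$-acyclic means non-empty, and there is no condition for $m < -1$. The following theorem results from \S\ref{pardesc} and \S\ref{pargroth}.

\begin{theorem}\label{thmB}
Let $\ccc \lra \Cat/\uuu: C \longmapsto \vvv_C$ be a small diagram with Grothendieck construction $\tilde{\vvv}$, and let $-1 \leq m \leq \infty$. The map
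$$\CC_{\uuu}(\AAA) \lra \holim_C \CC_{\vvv_C}(\AAA)$$
is an $m$-equivalence for all $\uuu$-graded categories $\AAA$ if and only if, for every $n$, the fibers of $B\tilde{\vvv} \lra B\uuu$ over the points of the open $n$-cells are $(m-n)$-acyclic.
\end{theorem}

In particular, a family of functors is an $n$-cover of $\uuu$ precisely when \eqref{eqcech} is an $(n-1)$-equivalence for all $\CC_-(\AAA)$ (Corollary \ref{corncover}). So no family other than an $\infty$-cover satisfies derived descent for all $\AAA$. For an individual $\AAA$ there can be more, and in \S\ref{parsupp} we determine the finest topology for which $\CC_-(\AAA)$ is a derived sheaf.

In \S\ref{parfib} we turn to \emph{fibered} graded categories, which are the Grothendieck constructions of prestacks. Their Hochschild cohomology is that of Gerstenhaber and Schack \cite{GS, LVcct}. For $\varphi: \vvv \lra \uuu$ and $u: U \lra U'$ in $\uuu$, let $\vvv(u)$ be the category of factorizations $U \lra \varphi(V) \lra U'$ of $u$.

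\begin{theorem}\label{thmC}
\begin{enumerate}
\item The map of Theorem \ref{thmB} is an $m$-equivalence for all fibered $\AAA$ if and only if all categories $\tilde{\vvv}(u)$ are $m$-acyclic. For $m = \infty$ it suffices to test presheaves of commutative algebras.
\item A homotopy invariant derived sheaf $\fff$ is quasi-isomorphic to some $\CC_-(\AAA, M)$ with $\AAA$ fibered if and only if
\begin{equation}\label{eqsegal}
\fff([n]) \lra \fff(\{0, \dots, i\}) \times^h_{\fff(\{i\})} \fff(\{i, \dots, n\})
\end{equation}
is a quasi-isomorphism for all $[n] \lra \uuu$ and $0 < i < n$. Here $\times^h$ is the homotopy fiber product.
\end{enumerate}
\end{theorem}

In \S\ref{pargroth} we return to the comparison theorem \cite[Theorem 1.3]{Lsupp}, which is proved there for index categories whose arrows go only one way. We remove this hypothesis. For strict diagrams we obtain a strict natural transformation of $B_\infty$-algebras, and we identify its top component with the map to a homotopy limit (Theorem \ref{thmgroth}).

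Our method is to view the Hochschild complex as the cochain complex of a coefficient system in the sense of Gabriel--Zisman and Thomason \cite{GZ, GNT}. For \emph{arbitrary} coefficient systems, acyclicity criteria are instances of the cofinality theorems of Oberst and Quillen \cite{oberst, quillen}, and we claim no novelty for that step. Related results on Thomason and Baues--Wirsching cohomology occur in \cite{KY, muro} and in work of Husainov. The new point is that Hochschild complexes realize every coefficient system (\S\ref{paruniv}), and in turn every homotopy invariant derived sheaf. The second step adapts the duality between cellular sheaves and cosheaves \cite{curry, RW}. For presheaves of algebras, invariance under subdivision of the base is due to Gerstenhaber and Schack \cite{GS, stancu}, and a spectral sequence starting from Baues--Wirsching cohomology is due to Robinson, see \cite{CV}. Theorems \ref{thmA} and \ref{thmC}(2) concern presheaves of complexes; we do not classify the presheaves of $B_\infty$-algebras which occur.

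\section{Map-graded categories and coefficient systems}\label{parsys}

In this section we describe Hochschild complexes in terms of coefficient systems, and we construct a graded category whose bimodules realize all coefficient systems.

\subsection{Conventions}
Complexes may be unbounded. Cosimplicial complexes are totalized with products and simplicial complexes with direct sums. Both operations preserve quasi-isomorphisms. For a presheaf of complexes $G$ on $\ccc$ we put
$$\holim G = \Tot\Big([r] \longmapsto \prod_{C_0 \to \dots \to C_r} G(C_0)\Big).$$
We identify a small category with its nerve, so that $[n] = \Delta^n$. We write $C_*(K)$ for the unnormalized chains of a simplicial set $K$ with coefficients in $k$. We will often use the following standard fact:
\begin{itemize}
\item[(P)] A quasi-isomorphism between non-negative chain complexes of projective objects is a homotopy equivalence.
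\end{itemize}

A functor $g$ is a \emph{contraction} if it has a section $t$ and there is a natural transformation $1 \lra tg$ whose components are sent to identities by $g$. The projections $\vvv \times [1] \lra \vvv$ are contractions. So are the surjections $g: [p] \lra [q]$, with $t(j) = \max g^{-1}(j)$. The base change of a contraction along any simplicial map is a homotopy equivalence.

\subsection{Coefficient systems}
Fix a small category $\uuu$. Let $\sss \subseteq \Cat/\uuu$ be the full subcategory of \emph{simplices} $\sigma: [n] \lra \uuu$. We write a simplex as
$$U_0 \xrightarrow{u_1} U_1 \xrightarrow{u_2} \dots \xrightarrow{u_n} U_n$$
and put $|\sigma| = u_n \cdots u_1$. A \emph{system} is a covariant functor $D$ from $\sss$ to complexes of $k$-modules. For a simplicial map $f: K \lra \uuu$ we put
$$\CC_K(D) = \Tot\Big([p] \longmapsto \prod_{\tau \in K_p} D(f\tau)\Big).$$
This construction takes colimits in $K$ to limits, and injections to surjections.

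For an $n$-simplex $\sigma$, put $K_\sigma = K \times_{\uuu} \Delta^n$ and $P_K(\sigma) = C_*(K_\sigma)$. A $p$-simplex of $K_\sigma$ consists of $\tau \in K_p$ and a morphism $f\tau \lra \sigma$ in $\sss$. Hence
\begin{equation}\label{eqP}
P_{K,p} = \bigoplus_{\tau \in K_p} k\sss(f\tau, -), \qquad \CC_K(D) = \Hom_{\sss}(P_K, D).
\end{equation}
In particular $P_K$ is a chain complex of projective functors. For $K = \uuu$ it is the bar resolution of \cite{GNT}.

\begin{lemma}\label{lembasic}
\begin{enumerate}
\item A contraction $\vvv \lra \vvv'$ over $\uuu$ induces a homotopy equivalence $P_{\vvv} \lra P_{\vvv'}$.
\item Let $Y^{(\bullet)} \lra K$ be an augmented simplicial object in simplicial sets over $\uuu$. For a simplex $\tau$ of $K$, let $L_\tau$ be the simplicial set whose $r$-simplices are the lifts of $\tau$ to $Y^{(r)}$. If every $L_\tau$ is $\infty$-acyclic, then
$$0 \lra \CC_K(D) \lra \CC_{Y^{(0)}}(D) \lra \CC_{Y^{(1)}}(D) \lra \cdots$$
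is exact, and $\CC_K(D) \lra \Tot \CC_{Y^{(\bullet)}}(D)$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each $\vvv_\sigma \lra \vvv'_\sigma$ is a homotopy equivalence, so (P) applies. In (2), for fixed $p$ the complex
$$P_{Y^{(\bullet)}, p} = \bigoplus_{\tau \in K_p} C_*(L_\tau) \otimes k\sss(f\tau, -)$$
is a split resolution of $P_{K,p}$. This gives the exact sequence. It also shows that $\Tot P_{Y^{(\bullet)}} \lra P_K$ is a quasi-isomorphism, and (P) applies again.
\end{proof}

\subsection{Hochschild systems}\label{parhoch}
A \emph{$\uuu$-graded category} $\AAA$ has a set of objects $\AAA_U$ for every $U \in \uuu$, and a $k$-module $\AAA_u(A, A')$ for $u: U \lra U'$, $A \in \AAA_U$ and $A' \in \AAA_{U'}$. It has an associative and unital composition lying over that of $\uuu$. A \emph{bimodule} consists of modules $M_u(A, A')$ with left and right actions of $\AAA$. Replacing modules by complexes gives \emph{graded dg categories} and \emph{dg bimodules}. Without the prefix dg, graded categories and bimodules are concentrated in degree zero.

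The \emph{Hochschild system} of a (dg) bimodule $M$ is
$$D_{\AAA, M}(\sigma) = \prod_{A_i \in \AAA_{U_i}} \Hom_k\big(\AAA_{u_n}(A_{n-1}, A_n) \otimes \dots \otimes \AAA_{u_1}(A_0, A_1),\, M_{|\sigma|}(A_0, A_n)\big).$$
Inner cofaces act by composing two arguments, outer cofaces by the actions on $M$, and codegeneracies by inserting identities. We put $\CC_K(\AAA, M) = \CC_K(D_{\AAA, M})$ and $\CC_K(\AAA) = \CC_K(\AAA, \AAA)$. For a functor $\varphi: \vvv \lra \uuu$, the complex $\CC_{\vvv}(\AAA, M)$ is the Hochschild complex $\CC_{\vvv}(\AAA^\varphi, M^\varphi)$ of \cite{Lsupp}, where $\AAA^\varphi_V = \AAA_{\varphi(V)}$ and $\AAA^\varphi_v = \AAA_{\varphi(v)}$.

A graded functor $(\varphi, F): (\vvv, \BBB) \lra (\uuu, \AAA)$ is \emph{subcartesian} if it is bijective on each module of morphisms. These functors form a category $\Map_{sc}$, and they induce $B_\infty$-morphisms $F^*: \CC_{\uuu}(\AAA) \lra \CC_{\vvv}(\BBB)$ \cite[\S 4.2]{Lsupp}. Let $\uuu^\sharp$ have the pairs $(U, A)$ with $A \in \AAA_U$ as objects, and the morphisms of $\uuu$ as morphisms. Then $\AAA$ is also a $\uuu^\sharp$-graded category $\AAA^\sharp$ with the same Hochschild complex, and a subcartesian functor identifies $\BBB^\sharp$ with the pullback of $\AAA^\sharp$ along $\vvv^\sharp \lra \uuu^\sharp$. So no generality is lost by working with pullbacks of a fixed graded category.

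\begin{lemma}\label{lemretract}
Let $\AAA \ltimes M = \AAA \oplus M$ be the trivial square zero extension. Then $\CC_K(\AAA, M)$ is a direct summand of $\CC_K(\AAA \ltimes M)$, naturally in $K$.
\end{lemma}

\begin{proof}
In one direction, project the arguments of a cochain to $\AAA$ and include its values into $\AAA \ltimes M$. In the other, restrict the arguments to $\AAA$ and project the values to $M$. Both are morphisms of systems, and their composition is the identity.
\end{proof}

\subsection{A universal graded category}\label{paruniv}
Let $\www$ be the category of pairs $(\rho, i)$ with $\rho: [p] \lra \uuu$ and $i \in [p]$. A morphism $(\rho, i) \lra (\rho', i')$ is a morphism $\alpha: \rho \lra \rho'$ in $\sss$ with $\alpha(i) \leq i'$. There are functors
$$\lambda: \www \lra \sss: (\rho, i) \longmapsto \rho, \qquad \pi: \www \lra \uuu: (\rho, i) \longmapsto \rho(i),$$
where $\pi(\alpha) = \rho'(\alpha(i) \leq i')$. Let $\UUU$ be the linearization of $\pi$. Its objects over $U$ are those of $\pi^{-1}(U)$, and $\UUU_u(W, W')$ is free on the morphisms $W \lra W'$ over $u$. A system $D$ defines a dg bimodule $M_D$ by
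$$(M_D)_u(W, W') = D(\lambda W'), \qquad \alpha \cdot x \cdot \beta = D(\lambda \alpha)(x).$$

\begin{proposition}\label{propuniv}
There is a homotopy equivalence $\CC_K(D) \lra \CC_K(\UUU, M_D)$, natural in $K$ and $D$.
\end{proposition}

\begin{proof}
View the comma category $\lambda/\sigma$ over $\uuu$ through $\pi$, and put $Q_K(\sigma) = C_*(K \times_{\uuu} (\lambda/\sigma))$. Then $Q_{K,p}$ is the direct sum of the functors $k\sss(\lambda W_p, -)$, indexed by $\tau \in K_p$ and the chains $W_0 \to \dots \to W_p$ over $f\tau$. So $Q_K$ is a complex of projectives, and $\Hom_{\sss}(Q_K, D) = \CC_K(\UUU, M_D)$.

For $\sigma: [n] \lra \uuu$, consider the functor
$$g: \lambda/\sigma \lra [n]: (\rho, i, \beta: \rho \to \sigma) \longmapsto \beta(i).$$
It lies over $\uuu$ and is natural in $\sigma$. It is a contraction, with section $t(j) = (\sigma, j, 1)$ and transformation $\beta: (\rho, i, \beta) \lra (\sigma, \beta(i), 1)$. Hence it induces a quasi-isomorphism $Q_K \lra P_K$, and we conclude by (P).
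\end{proof}

\section{Derived sheaves of Hochschild complexes}\label{parsheaf}

In this section we prove Theorem \ref{thmA}. In view of \S\ref{paruniv}, the main task is to construct a coefficient system out of a homotopy invariant derived sheaf.

\subsection{\v{C}ech complexes}

\begin{proposition}\label{propcech}
Let $D$ be a system and let $(\vvv_i \lra \vvv)_i$ be a family in $\Cat/\uuu$. Let $K \subseteq \vvv$ be the simplicial subset of simplices which lift to some $\vvv_i$. Then
$$0 \lra \CC_K(D) \lra \prod_i \CC_{\vvv_i}(D) \lra \prod_{i,j} \CC_{\vvv_i \times_{\vvv} \vvv_j}(D) \lra \cdots$$
is exact, and the map from $\CC_K(D)$ to the \v{C}ech complex is a homotopy equivalence. The presheaf $\CC_-(D)$ is a homotopy invariant derived sheaf.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lembasic}(2) to the \v{C}ech nerve. Here $L_\tau$ is $[r] \longmapsto \Lambda^{r+1}$ for a non-empty set $\Lambda$, and is contractible. For an $\infty$-cover we have $K = \vvv$. Homotopy invariance follows from Lemma \ref{lembasic}(1).
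\end{proof}

The same proof applies to hypercovers, for which the $L_\tau$ are contractible Kan complexes.

\begin{lemma}\label{lemdetect}
A morphism of derived sheaves which is a quasi-isomorphism on all simplices is a quasi-isomorphism on all of $\Cat/\uuu$.
\end{lemma}

\begin{proof}
The cone is a derived sheaf which is acyclic on simplices. It is also acyclic on the empty category, which is covered by the empty family. The maximal chains of a finite poset form an $\infty$-cover whose iterated fiber products are chains or empty. So the cone is acyclic on finite posets over $\uuu$. For any $\vvv$, the family of all functors $[n] \lra \vvv$ is an $\infty$-cover whose iterated fiber products are finite posets.
\end{proof}

\subsection{Non-degenerate simplices}
For $\sigma: [n] \lra \uuu$, write $P_\sigma$ for the complex \eqref{eqP} of $\Delta^n \lra \uuu$. Let $P'_\sigma \subseteq P_\sigma$ be the subcomplex formed by the summands with $\tau: [p] \lra [n]$ injective. We identify a non-empty subset $S \subseteq [n]$ with the corresponding face of $\sigma$, and put $\dim S = |S| - 1$. For a system $D$ and a presheaf of complexes $\fff$ on $\sss$, we have as graded modules
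\begin{equation}\label{eqnd}
\Hom_{\sss}(P'_\sigma, D) = \bigoplus_S D(S)[-\dim S], \qquad \fff \otimes_{\sss} P'_\sigma = \bigoplus_S \fff(S)[\dim S].
\end{equation}
We say that $D$ or $\fff$ \emph{inverts surjections} if it takes the morphisms of $\sss$ given by surjections $[p] \lra [q]$ to quasi-isomorphisms.

\begin{lemma}\label{lemnd}
If $D$ inverts surjections, then $\Hom_{\sss}(P_\sigma, D) \lra \Hom_{\sss}(P'_\sigma, D)$ is a quasi-isomorphism. If $\fff$ inverts surjections, then $\fff \otimes_{\sss} P'_\sigma \lra \fff \otimes_{\sss} P_\sigma$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
After restricting $D$ and $\fff$ along $\sigma$, we may assume that $\uuu = [n]$ and $\sigma = 1$. Let $\Pi \subseteq \sss$ be the poset of non-empty subsets of $[n]$. The natural surjections $\tau \lra \im \tau$ give quasi-isomorphisms $D \lra D \circ \im$ and $\fff \circ \im \lra \fff$. So we may replace $D$ and $\fff$ by $D \circ \im$ and $\fff \circ \im$.

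Now consider the complex of functors $S \longmapsto C_*(\Delta^S)$ on $\Pi$. In degree $p$ it equals $\bigoplus_{\tau: [p] \to [n]} k\Pi(\im \tau, -)$. This complex and its subcomplex spanned by the injective $\tau$ are both projective resolutions of the constant functor $k$. By (P), the inclusion is a homotopy equivalence. The two maps of the lemma are obtained from it by applying $\Hom_\Pi(-, D)$ and $\fff \otimes_\Pi -$.
\end{proof}

\subsection{The system of a derived sheaf}
Let $\fff$ be a presheaf of complexes on $\Cat/\uuu$. We define a system by
$$D_{\fff}(\sigma) = \fff \otimes_{\sss} P_\sigma = \Tot\Big([p] \longmapsto \bigoplus_{\alpha: [p] \to [n]} \fff(\sigma\alpha)\Big).$$
For $\varphi: \vvv \lra \uuu$, a $p$-simplex of $\vvv_\sigma$ is a pair $(\tau, \alpha)$ with $\varphi\tau = \sigma\alpha$. Sending $x \otimes (\tau, \alpha)$ to $\tau^* x$, in the summand indexed by $\alpha$, defines a map of simplicial complexes. It totalizes to a map $\fff(\vvv) \otimes P_{\vvv}(\sigma) \lra D_{\fff}(\sigma)$ which is natural in $\sigma$. By adjunction we obtain a morphism of presheaves
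$$\eta: \fff \lra \CC_-(D_{\fff}).$$

\begin{proposition}\label{propeta}
If $\fff$ is homotopy invariant, then $D_{\fff}$ inverts surjections and $\eta$ is a quasi-isomorphism on every simplex.
\end{proposition}

\begin{proof}
By homotopy invariance, the two inclusions $\vvv \lra \vvv \times [1]$ induce the same map on the cohomology of $\fff$. So $\fff$ takes contractions over $\uuu$ to quasi-isomorphisms, and in particular it inverts surjections. The system $D_{\fff}$ inverts surjections by Lemma \ref{lembasic}(1).

Let $\sigma$ be an $n$-simplex. By Lemma \ref{lemnd} it suffices to show that
$$\eta': \fff(\sigma) \lra \Hom_{\sss}(P'_\sigma, D_{\fff}) = \bigoplus_S D_{\fff}(S)[-\dim S]$$
is a quasi-isomorphism. By the same lemma, the subcomplexes $\fff \otimes_{\sss} P'_S \subseteq D_{\fff}(S)$ form a quasi-isomorphic subcomplex
$$Z = \bigoplus_{\varnothing \neq T \subseteq S \subseteq [n]} \fff(T)[\dim T - \dim S]$$
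of the target. Apart from the differential of $\fff$, the differential of $Z$ removes an element from $T$ or adds one to $S$. The map $\eta'$ lands in $Z$: the component of $\eta'(x)$ at $(T, S)$ is $\pm x|_S$ if $T = S$, and zero otherwise.

The terms with $T \neq [n]$ form a subcomplex $Z'$, and $\fff(\sigma) \lra Z/Z'$ is an isomorphism. Filter $Z'$ by the cardinality of $T$. Up to a shift, the contribution of a fixed $T$ to the associated graded complex is
$$\fff(T) \otimes \bigotimes_{j \in [n] \setminus T} \big(k \xrightarrow{\ 1\ } k\big).$$
This is acyclic because $T \neq [n]$. Hence $Z'$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (1). By Propositions \ref{propcech} and \ref{propeta} and Lemma \ref{lemdetect}, $\eta$ is a quasi-isomorphism. With Proposition \ref{propuniv} we obtain a quasi-isomorphism $\fff \lra \CC_-(\UUU, M_{D_{\fff}})$. This proves (2), with $\AAA = \UUU$ independent of $\fff$. Lemma \ref{lemretract} gives (2)$\Rightarrow$(3). Condition (1) passes to direct summands and to quasi-isomorphic presheaves, so Proposition \ref{propcech} gives (3)$\Rightarrow$(1).
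\end{proof}

\begin{remark}
Neither half of (1) can be dropped. The presheaf $\vvv \longmapsto k^{\mathrm{Ob}(\vvv)}$ is a derived sheaf which is not homotopy invariant. The presheaf $\vvv \longmapsto k^{\pi_0(\vvv)}$ is homotopy invariant and is a sheaf in the ordinary sense. It is not a derived sheaf, by Lemma \ref{lemdetect} applied to its inclusion into simplicial cochains. In (3) the words ``direct summand'' are needed, since a Hochschild cohomology ring which vanishes in degree zero vanishes altogether.
\end{remark}

\section{Descent and support}\label{pardesc}

Throughout this section and the next, $f: K \lra \uuu$ is a simplicial map and $-1 \leq m \leq \infty$. We determine when $f^*$ is an $m$-equivalence for all graded categories. We then consider covers for a single graded category.

\subsection{Fibers}
The following lemma is familiar from the theory of simple maps, compare \cite{WJR}.

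\begin{lemma}\label{lemfiber}
Let $Y \lra \Delta^n$ be a simplicial map and let $\partial Y$ be the preimage of $\partial\Delta^n$. Let $Y_x$ be the fiber of $|Y|$ over an interior point $x$ of $|\Delta^n|$. Then $H_j(Y, \partial Y; k) \cong H_{j-n}(Y_x; k)$, naturally in $Y$.
\end{lemma}

\begin{proof}
We claim that $|Y|/|\partial Y| \cong (|\Delta^n|/|\partial\Delta^n|) \wedge (Y_x)_+$. Both sides commute with colimits in $Y$, so it suffices to give homeomorphisms for the simplices $\alpha: \Delta^p \lra \Delta^n$ which are natural in $\alpha$. If $\alpha$ is not surjective, both sides are points. Otherwise $|\Delta^p|$ is the join of the simplices spanned by the sets $\alpha^{-1}(i)$, and $Y_x$ is their product. The join coordinates give the homeomorphism.
\end{proof}

\subsection{The descent criterion}

\begin{theorem}\label{thmVB}
The following are equivalent:
\begin{enumerate}
\item $\CC_{\uuu}(\AAA) \lra \CC_K(\AAA)$ is an $m$-equivalence for every $\uuu$-graded category $\AAA$.
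\item $\CC_{\uuu}(\AAA, M) \lra \CC_K(\AAA, M)$ is an $m$-equivalence for every $\AAA$ and every bimodule $M$.
\item $K_\sigma$ is $m$-acyclic for every $\sigma \in \sss$.
\item For every $n$, the fibers of $|K| \lra B\uuu$ over the points of the open $n$-cells are $(m-n)$-acyclic.
\end{enumerate}
For $m = \infty$, one may allow dg categories and dg bimodules in \textup{(1)} and \textup{(2)}.
\end{theorem}

\begin{proof}
For a simplicial set $Y$ over $\uuu$, let $R(Y)$ be the cone of $C_*(K \times_{\uuu} Y) \lra C_*(Y)$. Call a chain complex \emph{negligible} if its homology vanishes in degrees $\leq m+1$. Since $H_{j+1}R(\sigma) = \tilde{H}_j(K_\sigma; k)$, condition (3) says that all $R(\sigma)$ are negligible.

Restricted to $\sss$, the complex $R$ is the cone of $P_K \lra P_{\uuu}$. It therefore consists of projectives, and $\Hom_{\sss}(R, D)$ is the homotopy fiber of $\CC_{\uuu}(D) \lra \CC_K(D)$. The latter map is an $m$-equivalence if and only if $H^j\Hom_{\sss}(R, D) = 0$ for $j \leq m+1$.

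If (3) holds, then $R$ has a contracting homotopy in degrees $\leq m+1$. This gives (2), and also the dg statement. Clearly (2) implies (1).

Assume (1). Let $D$ be an injective cogenerator of the category of functors from $\sss$ to $k$-modules. Then $\UUU \ltimes M_D$ is concentrated in degree zero, so (1) applies to it. By Lemma \ref{lemretract} and Proposition \ref{propuniv}, $\CC_{\uuu}(D) \lra \CC_K(D)$ is an $m$-equivalence. Since $H^j\Hom_{\sss}(R, D) = \Hom_{\sss}(H_jR, D)$, we obtain (3).

It remains to compare (3) and (4). For an $n$-simplex $\sigma$, put $\bar{R}(\sigma) = R(\Delta^n)/R(\partial\Delta^n)$. Geometric realization preserves pullbacks, so Lemma \ref{lemfiber} gives
$$H_{j+1}\bar{R}(\sigma) \cong \tilde{H}_{j-n}\big(|f|^{-1}(\sigma(x)); k\big)$$
for every interior point $x$. The point $\sigma(x)$ lies in an open cell of dimension at most $n$, and every point of an open $n$-cell is of this form. So (4) says that all $\bar{R}(\sigma)$ are negligible. The complex $R(\Delta^n)$ is a finite iterated extension of the $\bar{R}(S)$ for the faces $S$ of $\sigma$. The same holds for $R(\partial\Delta^n)$ and the proper faces. Negligible complexes are closed under extensions, which gives (4)$\Rightarrow$(3). They are also closed under cokernels of injections, which gives (3)$\Rightarrow$(4) by induction on $n$.
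\end{proof}

\begin{corollary}\label{corncover}
Let $0 \leq n \leq \infty$. A family $(\vvv_i \lra \uuu)_i$ is an $n$-cover if and only if the map from $\CC_{\uuu}(\AAA)$ to the \v{C}ech complex is an $(n-1)$-equivalence for every $\AAA$.
\end{corollary}

\begin{proof}
Let $K \subseteq \uuu$ be as in Proposition \ref{propcech}. The fibers of $|K| \lra B\uuu$ are points or empty. For $m = n-1$, condition (4) thus says that $K$ contains the $n$-skeleton.
\end{proof}

\begin{example}
Let $G \lra Q$ be a surjection of groups with kernel $N$, viewed as a functor. Then $G_\sigma$ is equivalent to $N \times [n]$. So $\CC_Q(\AAA) \lra \CC_G(\AAA)$ is an $m$-equivalence for all $Q$-graded $\AAA$ if and only if $H_j(N; k) = 0$ for $0 < j \leq m$. In particular, the criterion depends on $k$.
\end{example}

\subsection{The support of a Hochschild complex}\label{parsupp}
Fix $\AAA$ and $M$. For an $n$-simplex $\sigma$ of $\uuu$, let $\HH_\sigma$ be the kernel of $\CC_{\Delta^n}(\AAA, M) \lra \CC_{\partial\Delta^n}(\AAA, M)$.

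This complex has a concrete description. Let $\AAA_i$ be the linear category of morphisms over $1_{U_i}$, and let $B_i$ be its bar resolution. The factors of $\HH_\sigma$ are indexed by the surjections $[p] \lra [n]$, that is, by the numbers of identities inserted at the vertices $U_i$. For $n \geq 1$ this identifies $\HH_\sigma[n]$ with
$$\Hom_{\AAA_n\text{-}\AAA_0}\big(B_n \otimes_{\AAA_n} \AAA_{u_n} \otimes_{\AAA_{n-1}} B_{n-1} \otimes \dots \otimes \AAA_{u_1} \otimes_{\AAA_0} B_0,\, M_{|\sigma|}\big).$$
Over a field, this is $\RHom(\AAA_{u_n} \otimes^L \dots \otimes^L \AAA_{u_1}, M_{|\sigma|})$. For $n = 1$ it is the third term in Keller's triangle \cite{keller}; compare also the cohomology along paths of \cite{CLMS}. For $n = 0$ we get the Hochschild complex of $\AAA_0$ with coefficients in $M$.

\begin{proposition}
Let $\varphi: \vvv \lra \uuu$ be a functor. For a family $(\vvv_i \lra \vvv)_i$, the following are equivalent:
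\begin{enumerate}
\item For $\fff = \CC_-(\AAA, M)$, the map \eqref{eqcech} is a quasi-isomorphism after every base change $\vvv' \lra \vvv$.
\item Every simplex $\tau$ of $\vvv$ for which $\HH_{\varphi\tau}$ is not acyclic lifts to some $\vvv_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K' \subseteq \vvv'$ consist of the simplices whose images in $\vvv$ lift. By Proposition \ref{propcech}, condition (1) says that the kernel of $\CC_{\vvv'}(\AAA, M) \lra \CC_{K'}(\AAA, M)$ is always acyclic. The skeleta of $\vvv'$ induce a complete filtration of this kernel. Its $n$-th subquotient is the product of the complexes $\HH$ over the non-degenerate $n$-simplices outside $K'$. So (2) implies (1).

Conversely, assume (1) and let $\tau: [n] \lra \vvv$ be a simplex which does not lift. For $\vvv' = [n]$ the filtration is finite. Its pieces are $\HH_{\varphi\tau}$ and the complexes of proper faces which do not lift. The latter are acyclic by induction on $n$, hence so is $\HH_{\varphi\tau}$.
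\end{proof}

\section{Fibered graded categories}\label{parfib}

A graded category $\AAA$ is \emph{fibered} \cite{Lmap} if for all $y: V \lra U'$ and $A' \in \AAA_{U'}$ there is a morphism $\gamma_y \in \AAA_y(y^*A', A')$ for which all maps
$$\gamma_y \circ -: \AAA_v(A, y^*A') \lra \AAA_{yv}(A, A')$$
are bijective. For example, a presheaf of algebras $\aaa$ gives a fibered category with one object over each object of $\uuu$. It has $\AAA_u = \aaa(V)$ for $u: V \lra V'$, and composition $b \cdot a = u^*(b)a$ for $a \in \AAA_u$. In this section we prove the analogues of Theorems \ref{thmVB} and \ref{thmA} for fibered categories.

\subsection{Bar complexes}
For $u: U \lra U'$, let $K(u)$ be the simplicial set of triples $(v, \tau, w)$, where $\tau$ is a simplex of $K$ and $u = w|f\tau|v$. For a category $K = \vvv$ this is the category $\vvv(u)$ of the introduction. Note that $\uuu(u)$ has an initial object.

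Let $B_K$ be the chain complex of $\AAA$-bimodules with
$$(B_{K,p})_u(A, A') = \bigoplus_{(v, \tau, w) \in K(u)_p}\ \bigoplus_{A_0, \dots, A_p} \AAA_w(A_p, A') \otimes \AAA_{u_p}(A_{p-1}, A_p) \otimes \dots \otimes \AAA_v(A, A_0),$$
where $f\tau = (u_1, \dots, u_p)$. The face $d_i$ multiplies the factors $a_{i+1}$ and $a_i$ of a tensor $a_{p+1} \otimes \dots \otimes a_0$. Each $B_{K,p}$ is the free bimodule on a family of $k$-modules, and $\Hom(B_K, M) = \CC_K(\AAA, M)$.

\begin{lemma}\label{lembar}
If $\AAA$ is fibered, then multiplication of all factors is a homotopy equivalence of complexes of $k$-modules
$$\mu: (B_K)_u(A, A') \lra C_*(K(u)) \otimes \AAA_u(A, A').$$
\end{lemma}

\begin{proof}
Fix a choice of the morphisms $\gamma_y$ with target $A'$. Given $(v, \tau, w)$, put $w_j = wu_p \cdots u_{j+1}$. Put $\delta_{p+1} = \gamma_w$, and for $1 \leq j \leq p$ define $\delta_j$ over $u_j$ by $\gamma_{w_j}\delta_j = \gamma_{w_{j-1}}$. Set
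$$\iota\big((v, \tau, w) \otimes a\big) = \delta_{p+1} \otimes \dots \otimes \delta_1 \otimes \bar{a},$$
where $\bar{a}$ is the unique morphism over $v$ with $\gamma_{w_0}\bar{a} = a$. By uniqueness $\iota$ commutes with the faces, and $\mu\iota = 1$.

For $0 \leq j \leq p$, define $b_j$ over $1_{U_j}$ by $\gamma_{w_j}b_j = a_{p+1} \cdots a_{j+1}$, and put
$$h_j(a_{p+1} \otimes \dots \otimes a_0) = \delta_{p+1} \otimes \dots \otimes \delta_{j+1} \otimes b_j \otimes a_j \otimes \dots \otimes a_0$$
in the summand $(v, s_j\tau, w)$. We have $d_0h_0 = \iota\mu$ and $d_{p+1}h_p = 1$. Further, $d_ih_j = h_{j-1}d_i$ for $i < j$, and $d_ih_j = h_jd_{i-1}$ for $i > j+1$. Finally $d_jh_j = d_jh_{j-1}$, because $b_ja_j$ and $\delta_jb_{j-1}$ have the same composition with $\gamma_{w_j}$. So $\sum_j (-1)^jh_j$ is a homotopy between $\iota\mu$ and $1$.
\end{proof}

\subsection{The descent criterion}

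\begin{theorem}\label{thmfib}
The following are equivalent:
\begin{enumerate}
\item $\CC_{\uuu}(\AAA) \lra \CC_K(\AAA)$ is an $m$-equivalence for every fibered $\AAA$.
\item $\CC_{\uuu}(\AAA, M) \lra \CC_K(\AAA, M)$ is an $m$-equivalence for every fibered $\AAA$ and every bimodule $M$.
\item $K(u)$ is $m$-acyclic for every morphism $u$ of $\uuu$.
\end{enumerate}
For $m = \infty$, one may allow complexes of bimodules in \textup{(2)}, and one may restrict \textup{(1)} to presheaves of commutative algebras.
\end{theorem}

\begin{proof}
Assume (3). The cone of $C_*(K(u)) \lra C_*(\uuu(u))$ is a complex of free modules which is exact in degrees $\leq m+1$. So it has a contracting homotopy in these degrees. By Lemma \ref{lembar}, the cone $R$ of $B_K \lra B_{\uuu}$ has a $k$-linear contracting homotopy in the same degrees. We construct a bimodule homotopy $s$ in these degrees by induction. The bimodule map $1 - sd$ on $R_j$ lands in the cycles, so it has a $k$-linear lift to $R_{j+1}$. Since $R_j$ is free on a family of $k$-modules, it also has a bimodule lift. Applying $\Hom(-, M)$ gives (2), including the case of complexes for $m = \infty$. Clearly (2) implies (1).

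Assume (1). Fix $U, U' \in \uuu$ and an injective cogenerator $E$ of the category of $k$-modules. Put
$$T_K = \bigoplus_{u: U \to U'} C_*(K(u)), \qquad I(V) = E^{\uuu(U, V)}.$$
Then $I$ is a presheaf on $\uuu$. Let $\AAA$ be the linearization of $\uuu/U' \lra \uuu$. For $y: V \lra V'$ and objects $w: V \lra U'$, $w': V' \lra U'$, put $M_y(w, w') = I(V)$ if $w = w'y$, and $M_y(w, w') = 0$ otherwise. This is a bimodule, on which morphisms act identically on the left and by restriction on the right. The category $\AAA \ltimes M$ is fibered, with $\gamma_y$ the generator of $\AAA_y(w'y, w')$. By inspection, $\CC_K(\AAA, M) = \Hom_k(T_K, E)$, naturally in $K$. By Lemma \ref{lemretract}, the cone of $T_K \lra T_{\uuu}$ is therefore exact in degrees $\leq m+1$. This gives (3).

Finally let $m = \infty$, and assume (1) for presheaves of commutative algebras only. Put $J(V) = k\uuu(V, U')$, and let $\AAA$ be associated to $\aaa = k \oplus I \oplus J$ with $(I \oplus J)^2 = 0$. Give $I$ weight $(1,0)$ and $J$ weight $(0,1)$. The cochains of weight $(1,-1)$ form a natural direct summand of $\CC_K(\AAA)$. They have values in $I$, exactly one argument in $J$, and all other arguments in $k$. So this summand is $\Hom_k(T'_K, E)$, where $T'_{K,p}$ has the basis
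$$(v, \tau, j, w), \qquad \tau \in K_p, \quad 0 \leq j < p, \quad v: U \lra U_0, \quad w: U_j \lra U'.$$
The face $d_i$ deletes the vertex $i$ of $\tau$. For $i > j$ it leaves $v$, $j$ and $w$ unchanged, except that it is zero if $i = j+1 = p$. For $i \leq j$ it is zero if $j = 0$. Otherwise it lowers $j$ by one, replaces $v$ by $u_1v$ if $i = 0$, and replaces $w$ by $wu_j$ if $i = j$.

Define $\theta: T'_{K,p} \lra T_{K,p-1}$ by $\theta(v, \tau, p-1, w) = (v, d_p\tau, w)$, and by zero for $j < p-1$. This commutes with the differentials; for $j = p-2$ the contributions of $d_{p-1}$ and $d_p$ cancel. Filter $T'_K$ by $j$ and $T_K$ by degree. The associated graded complex of $T'_K$ splits according to $v$, $w$ and the front $j$-face $\rho$ of $\tau$. Up to sign and a shift by $j+1$, each summand is the chain complex of the simplicial set
$$[r] \longmapsto \{\tau \in K_{j+1+r} \text{ with front face } \rho\}.$$
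This simplicial set has the extra degeneracy $s_j$, and $\theta$ induces its augmentation. Hence $\theta$ is a quasi-isomorphism of degree $-1$, natural in $K$. It follows that $T_K \lra T_{\uuu}$ is a quasi-isomorphism, which gives (3).
\end{proof}

\begin{example}
Let $\uuu$ be a poset with subposets $\vvv_i$. By Proposition \ref{propcech} and Theorem \ref{thmfib}, the \v{C}ech complex computes the cohomology of all presheaves of algebras if and only if, for all $U \leq U'$, the union of the nerves of the posets $\vvv_i \cap [U, U']$ is $\infty$-acyclic. For instance, this holds for the family $\{0 < 1\}, \{1 < 2\}$ in $[2]$, which is not even a $1$-cover.
\end{example}

\begin{example}
Let $G_1, G_2$ be subgroups of a group $G$ with intersection $G_{12}$, and let $K$ be the union of their nerves. Then $K(u)$ is the simplicial set of tuples in $G$ which lie in a single right coset of $G_1$ or of $G_2$. It is weakly equivalent to the graph whose vertices are the cosets of $G_1$ and of $G_2$, and whose edges are the cosets of $G_{12}$. This graph is a tree if and only if $G = G_1 *_{G_{12}} G_2$ \cite[I.4]{serre}. So
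$$\CC_G(\AAA) \lra \CC_{G_1}(\AAA) \times_{\CC_{G_{12}}(\AAA)} \CC_{G_2}(\AAA)$$
is a quasi-isomorphism for all fibered $\AAA$ exactly when $G$ is this amalgam. By Corollary \ref{corncover}, it is one for all graded $\AAA$ only if $G = G_1$ or $G = G_2$.
\end{example}

\subsection{Derived sheaves of fibered categories}
Let $\Tw$ be the category whose objects are the morphisms of $\uuu$, with morphisms $(v, w): u \lra wuv$. There is a functor $\nu: \sss \lra \Tw: \sigma \longmapsto |\sigma|$. Let $k\uuu$ be the fibered category of the constant presheaf $k$. Its bimodules $N$ are the functors on $\Tw$, that is, the natural systems of \cite{BW}, and $D_{k\uuu, N} = N\nu$. We show that $\AAA = k\uuu$ suffices in Theorem \ref{thmC}(2). For a parallel role of $\Tw$ in Quillen cohomology, see \cite{HNP}.

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Suppose $\AAA$ is fibered. Then so is its pullback to $[n]$. Let $K \subseteq \Delta^n$ be the union of the faces $\{0, \dots, i\}$ and $\{i, \dots, n\}$. Every $K(a \leq b)$ is a simplex or a wedge of two simplices. So \eqref{eqsegal} is a quasi-isomorphism by Theorem \ref{thmfib}.

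Conversely, assume the condition and put $D = D_{\fff}$. By \S\ref{parsheaf}, $D$ inverts surjections and $\fff$ is quasi-isomorphic to $\CC_-(D)$. We claim that for every $n$-simplex $\sigma$, the end point preserving map $[1] \lra [n]$ induces a quasi-isomorphism $D(|\sigma|) \lra D(\sigma)$. This is clear for $n \leq 1$. For $n \geq 2$ we use induction, and fix $0 < i < n$. By Lemma \ref{lemnd} and \eqref{eqsegal}, the terms of $\Hom_{\sss}(P'_\sigma, D)$ with $\min S < i < \max S$ form an acyclic subcomplex. Filter it by $\max S - \min S$. The pieces are the total complexes of the cubes
$$S \longmapsto D(S), \qquad \{a, b\} \subseteq S \subseteq \{a, \dots, b\},$$
for $a < i < b$. These cubes have positive dimension, so the constant cube with value $D(\{a, b\})$ has acyclic total complex. By induction, $D(\{a, b\}) \lra D(S)$ is a quasi-isomorphism for $S \neq [n]$. So the pieces with $(a, b) \neq (0, n)$ are acyclic, and hence so is the remaining one. Comparing it with its constant cube proves the claim.

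Put $N(u) = \hocolim_{\nu/u} D$. This is a complex of $k\uuu$-bimodules. Let $\eee_u$ be the category of simplices $\rho$ with $|\rho| = u$ and of end point preserving morphisms. The $1$-simplex $u$ is initial in $\eee_u$. By the claim, $D(\rho) \lra \hocolim_{\eee_u} D$ is thus a quasi-isomorphism for every $\rho \in \eee_u$. The functor $\eee_u \lra \nu/u: \rho \longmapsto (1, \rho, 1)$ has a left adjoint, which sends $(v, \sigma, w)$ to the simplex $(v, u_1, \dots, u_n, w)$. Restriction along a right adjoint does not change homotopy colimits. It follows that both maps in
$$D(\sigma) \longleftarrow \hocolim_{\sss/\sigma} D \lra N(|\sigma|)$$
are quasi-isomorphisms. They are natural in $\sigma$, so $\fff$ is quasi-isomorphic to $\CC_-(k\uuu, N)$.
\end{proof}

\section{Grothendieck constructions}\label{pargroth}

In this section we show that the Hochschild complex of a Grothendieck construction is a homotopy limit, in analogy with Thomason's theorem \cite{thomason}. This reduces arbitrary diagrams to single functors, and completes the proofs of Theorems \ref{thmB} and \ref{thmC}. We omit the grading categories from the notation of Hochschild complexes when they are clear.

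\subsection{Diagrams of graded categories}
A \emph{natural isomorphism} $(\varphi, F) \cong (\psi, G)$ between graded functors consists of a natural isomorphism $\varepsilon: \varphi \lra \psi$ and natural invertible morphisms $\theta_B: FB \lra GB$ over the components of $\varepsilon$. Pseudofunctors are taken with respect to these isomorphisms and preserve identities strictly.

Let $\ccc$ be any small category. Let $C \longmapsto (\uuu_C, \AAA_C)$, $c \longmapsto (\varphi_c, F_c)$ be a pseudofunctor $\ccc \lra \Map_{sc}$. Its Grothendieck construction $(\tilde{\uuu}, \tilde{\AAA})$ is as follows \cite[\S 6]{Lsupp}. The objects of $\tilde{\uuu}$ are the pairs $(C, U)$ with $U \in \uuu_C$. Its morphisms are the pairs $(c, s)$ with $c: C \lra C'$ and $s: \varphi_cU \lra U'$. Further,
$$\tilde{\AAA}_{(C,U)} = (\AAA_C)_U, \qquad \tilde{\AAA}_{(c,s)}(A, A') = (\AAA_{C'})_s(F_cA, A').$$
Let $(\tilde{\uuu}|_C, \tilde{\AAA}|_C)$ be its pullback along $\ccc/C \lra \ccc$, and let $F_C: \AAA_C \lra \tilde{\AAA}|_C$ be the inclusion at $1_C$. There is also a subcartesian functor
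$$H_C: \tilde{\AAA}|_C \lra \AAA_C: (c, A) \longmapsto F_cA.$$
It sends a morphism $a: F_dA \lra A'$ from $(c'd, A)$ to $(c', A')$ to the composition of $F_{c'd}A \cong F_{c'}F_dA$ with $F_{c'}(a)$, and similarly on grading categories. We have $H_CF_C = 1$.

Let $\ccc^*$ be $\ccc$ with a terminal object $*$ adjoined. If the pseudofunctor is extended to $\ccc^*$, the same formula defines $H_*: \tilde{\AAA}|_* = \tilde{\AAA} \lra \AAA_*$.

\subsection{Comparison}

\begin{theorem}\label{thmgroth}
Let $\ccc$ be an arbitrary small category.
\begin{enumerate}
\item The maps $H_C^*: \CC(\AAA_C) \lra \CC(\tilde{\AAA}|_C)$ are natural in $C$ in the homotopy category of $B_\infty$-algebras. They are strictly natural if the pseudofunctor is a functor. This includes $C = *$ if an extension is given.
\item For $C \in \ccc$, the map $H_C^*$ is a quasi-isomorphism, and $F_C^*$ is its inverse in the homotopy category.
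\item The map $\CC(\tilde{\AAA}) \lra \holim_{C \in \ccc} \CC(\tilde{\AAA}|_C)$ is a quasi-isomorphism.
\item For a functor $\ccc^* \lra \Map_{sc}$, the top component $H_*^*$ is an $m$-equivalence if and only if $\CC(\AAA_*) \lra \holim_{C \in \ccc} \CC(\AAA_C)$ is one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $c: C' \lra C$, the two resulting functors $\tilde{\AAA}|_{C'} \lra \AAA_C$ are naturally isomorphic, and they are equal in the strict case. So it suffices to show that naturally isomorphic subcartesian functors $F, G: (\vvv, \BBB) \lra (\uuu, \AAA)$ induce the same map in the homotopy category. The isomorphism defines a subcartesian functor to $\AAA$ from the pullback of $\BBB$ to $\vvv \times [1]$. This functor restricts to $F$ and $G$ at the two ends, and it sends a morphism $b: B \lra B'$ over $0 \leq 1$ to $\theta_{B'}F(b)$. The restrictions to the two ends are both left inverse to the $B_\infty$-morphism $\CC_{\vvv}(\BBB) \lra \CC_{\vvv \times [1]}(\BBB)$, which is a quasi-isomorphism by Proposition \ref{propcech}. Hence they agree in the homotopy category.

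(2) The functor $(\tilde{\uuu}|_C)^\sharp \lra \uuu_C^\sharp$ induced by $H_C$ is a contraction. Its section is induced by $F_C$, and the transformation has components $(c, 1): (c, U, A) \lra (1_C, \varphi_cU, F_cA)$. By \S\ref{parhoch} and Lemma \ref{lembasic}(1), $H_C^*$ is a quasi-isomorphism. Moreover $F_C^*H_C^* = 1$.

(3) Apply Lemma \ref{lembasic}(2) over $\tilde{\uuu}$ to $Y^{(r)} = \coprod_{C_0 \to \dots \to C_r} \tilde{\uuu}|_{C_0}$. If the last vertex of a simplex $\tau$ of $\tilde{\uuu}$ lies over $C$, then $L_\tau$ is the nerve of $C/\ccc$. This is contractible.

(4) The two compositions
$$\CC(\AAA_*) \lra \CC(\tilde{\AAA}) \lra \holim_C \CC(\tilde{\AAA}|_C), \qquad \CC(\AAA_*) \lra \holim_C \CC(\AAA_C) \lra \holim_C \CC(\tilde{\AAA}|_C)$$
coincide by (1). In each of them the second map is a quasi-isomorphism, by (3) and (2) respectively.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}(1)]
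Let $\AAA_C$ be the pullback of $\AAA$ to $\vvv_C$ and put $\AAA_* = \AAA$. This is a functor $\ccc^* \lra \Map_{sc}$. Here $\tilde{\AAA}$ is the pullback of $\AAA$ along $\tilde{\vvv} \lra \uuu$, and $H_*^*$ is the map $\CC_{\uuu}(\AAA) \lra \CC_{\tilde{\vvv}}(\AAA)$. By Theorem \ref{thmgroth}(4), it remains to apply Theorems \ref{thmVB} and \ref{thmfib} to $K = \tilde{\vvv}$.
\end{proof}

\end{document}
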